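\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\d{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions to the Vlasov-Poisson-Navier-Stokes system]{Relaxation of large solutions to the Vlasov-Poisson-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov-Poisson-Navier-Stokes system describes a cloud of charged particles in a viscous incompressible fluid. We prove that in $\R^3$ the energy of every Leray solution with finite moment of inertia tends to zero. The data may be arbitrarily large, and no uniform bound on the density is assumed. If the initial fluid velocity is in $\dot H^{-1/3},$ then the energy is equivalent to a positive multiple of $t^{-1/3},$ the velocity of the particles is asymptotic to $x/(3t),$ and the rescaled density approaches the set of equilibria of a confined Coulomb energy. The main tool is a Morawetz inequality whose multiplier is an optimal transport map onto a heavy-tailed measure.
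\end{abstract}

\maketitle

This paper is about the large-time behavior of weak solutions to the \emph{Vlasov-Poisson-Navier-Stokes} system in $\R^3$:
\begin{equation*}\left\{\begin{aligned}
&f_t+v\cdot\nabla_xf+\div_v\bigl((u-v+E)f\bigr)=0,\\
&u_t+u\cdot\nabla u-\Delta u+\nabla P=F:=\int_{\R^3}(v-u)f\,dv,\qquad \div u=0,\\
&E=\kappa\,\frac{x}{4\pi|x|^3}\star\rho,\qquad \rho:=\int_{\R^3}f\,dv.
\end{aligned}\right.\tag{VPNS}
\end{equation*}
The function $f=f(t,x,v)\geq0$ is the distribution of a cloud of identical charged particles, while $u=u(t,x)$ and $P=P(t,x)$ are the velocity and the pressure of the surrounding fluid. The particles repel each other through the field $E$ and exchange momentum with the fluid through the Brinkman force $F.$ The constant $\kappa>0,$ which measures the strength of the repulsion, is arbitrary.
\smallbreak
Global weak solutions in bounded domains were constructed by Anoshchenko, Khruslov and Stephan \cite{AKS}. On the torus, Choi and Jung \cite{CJ} built weak solutions in the presence of a local alignment force, derived the Euler-Poisson-Navier-Stokes system from them, and solved the latter globally near a constant state. A compressible model with Brownian particles is studied in \cite{CLLZ}.

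Large-time behavior has mostly been investigated for $\kappa=0,$ that is, for the Vlasov-Navier-Stokes system, whose weak solutions are constructed in \cite{BDGM}. The difficulty is that the dissipation only sees $\nabla u$ and the relative velocity $v-u.$ It controls the kinetic energy of the particles if $\rho$ is bounded in $L^{3/2}$ uniformly in time, and decay under such an a priori assumption was obtained by Choi and Kwon \cite{CK}. However, friction makes $\|f(t)\|_{L^\infty}$ grow like $e^{3t},$ so this bound does not follow from the energy. It was established in perturbative regimes by Han-Kwan, Moussa and Moyano \cite{HMM} on the torus, and by Han-Kwan \cite{HK} and Danchin \cite{D1} in $\R^3$; see also \cite{BEHK,D2} for multiphasic and monokinetic solutions. Large data have been treated on the two-dimensional torus by Danchin and Shou \cite{DS}. We know of no unconditional decay result for large solutions in $\R^3,$ with or without charge.
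\smallbreak
Here we prove such a result for every $\kappa>0.$ The rate may be guessed by neglecting both the fluid and the inertia of the particles. This leaves the equation $\rho_t+\div(\rho E)=0,$ which has the solution of mass $M$
\begin{equation}\label{eq:ball}
\rho(t,x)=t^{-1}\sigma_*(t^{-1/3}x),\qquad \sigma_*:=\kappa^{-1}\mathbf 1_{B(0,a)},\qquad a:=\Bigl(\frac{3\kappa M}{4\pi}\Bigr)^{1/3}.
\end{equation}
Its velocity is $x/(3t)$ and its Coulomb energy is $\ell_*t^{-1/3}$ with $\ell_*:=Ma^2/5.$ Bertozzi, Laurent and L\'eger \cite{BLL} showed that it attracts the bounded, compactly supported solutions of that equation. Their proof uses the monotonicity of $\rho$ along trajectories, which has no counterpart for (VPNS).
\medbreak
Before stating our results, let us introduce the relevant quantities. The mass $M:=\|f(t)\|_{L^1}$ is conserved. The energy is $\cE:=K+U+W$ with
$$K:=\frac12\iint|v|^2f\,dx\,dv,\qquad U:=\frac12\|u\|_{L^2}^2,\qquad W=W(\rho):=\frac{\kappa}{8\pi}\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,$$
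so that $W=\frac\kappa2\|\rho\|_{\dot H^{-1}}^2.$ The dissipation $D:=D_1+D_2$ and the moment of inertia $R^2$ are given by
$$D_1:=\iint|v-u|^2f\,dx\,dv,\qquad D_2:=\|\nabla u\|_{L^2}^2,\qquad R^2:=\int|x|^2\rho\,dx.$$
We consider initial data such that
\begin{equation}\label{eq:data}
0\leq f_0\in L^\infty,\quad (1+|x|^2+|v|^2)f_0\in L^1,\quad M>0,\quad u_0\in L^2,\quad \div u_0=0.
\end{equation}
By a \emph{Leray solution} we mean a distributional solution $(f,u)$ of (VPNS) with data $(f_0,u_0)$ such that
\begin{itemize}
\item $0\leq f\in L^\infty_{loc}(\R_+;L^\infty)$ and $(1+|v|^2)f\in L^\infty_{loc}(\R_+;L^1)$;
\item $u\in \cC_w(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$;
\item for $s=0$ and for almost every $s>0,$ we have
\begin{equation}\label{eq:leray}
U(t)+\int_s^tD_2\,dt'\leq U(s)+\int_s^t\!\!\int F\cdot u\,dx\,dt'\quad\hbox{for all }\ t\geq s.
\end{equation}
\end{itemize}
We always use the representative of $f$ that is weakly continuous in time. Our main result reads as follows.

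\begin{theorem}\label{thm:decay}
For all $\kappa>0$ and all data satisfying \eqref{eq:data}, System {\rm (VPNS)} has a global Leray solution. Every Leray solution satisfies, for $s=0$ and almost every $s>0,$
\begin{equation}\label{eq:energy}
\cE(t)+\int_s^tD\,dt'\leq\cE(s)\quad\hbox{for all }\ t\geq s.
\end{equation}
Moreover, there is a constant $C$ depending only on $\kappa,$ $M,$ $\cE(0)$ and $R(0)$ such that
\begin{equation}\label{eq:decay}
\cE(t)+\frac{R^2(t)}t\leq\frac C{t^{1/3}}\biggl(1+\int_1^t\|e^{s\Delta}u_0\|_{L^2}^2\,\frac{ds}{s^{2/3}}\biggr)\quad\hbox{for all }\ t\geq1.
\end{equation}
In particular, $\cE(t)\to0$ as $t\to\infty.$ If $u_0\in\dot H^{-1/3},$ then there is $c>0,$ depending also on $\|u_0\|_{\dot H^{-1/3}},$ such that for all $t\geq1,$
\begin{equation}\label{eq:sharp}
c\leq t^{1/3}\cE(t)\leq c^{-1}\quad\hbox{and}\quad c\leq t^{-1/3}R(t)\leq c^{-1}.
\end{equation}
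\end{theorem}

\begin{remark}
The condition $u_0\in\dot H^{-1/3}$ holds if $u_0\in L^2\cap L^p$ for some $1\leq p\leq18/11.$ Since the quadratic Wasserstein distance from $f(t)$ to $\rho(t)\otimes\delta_{v=0}$ is $\sqrt{2K(t)},$ every Leray solution is asymptotically monokinetic. The constants do not depend on $\|f_0\|_{L^\infty}.$ They degenerate as $\kappa\to0,$ and we claim nothing about the neutral system.
\end{remark}

Our second result compares large solutions with \eqref{eq:ball}. Set $\wt\rho(t,y):=t\rho(t,t^{1/3}y)$ and, for a measure $\sigma$ and a vector field $b,$
$$\cG(\sigma,b):=\iint\frac{(x-y)\cdot(b(x)-b(y))}{|x-y|^3}\,d\sigma(x)\,d\sigma(y).$$
We call \emph{equilibrium} a measure $\sigma\geq0$ of mass $M$ with finite second moment and finite Coulomb energy such that
\begin{equation}\label{eq:crit}
\frac\kappa{8\pi}\,\cG(\sigma,\zeta)=\frac13\int y\cdot\zeta(y)\,d\sigma(y)\quad\hbox{for all }\ \zeta\in \cC_c^\infty(\R^3;\R^3).
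\end{equation}
This is the weak form of the condition that the field generated by $\sigma$ equals $y/3$ on its support.

\begin{theorem}\label{thm:profile}
Assume \eqref{eq:data} and $u_0\in\dot H^{-1/3}.$ For every Leray solution, there exists $\ell\geq\ell_*$ such that, as $t\to\infty,$
\begin{equation}\label{eq:limits}
t^{1/3}W(t)\to\ell,\qquad t^{1/3}(K+U)(t)\to0,\qquad t^{-2/3}R^2(t)\to3\ell.
\end{equation}
The velocities satisfy
\begin{equation}\label{eq:hubble}
\int_1^\infty\biggl(t^{2/3}\iint\Bigl|v-\frac x{3t}\Bigr|f\,dx\,dv\biggr)^2\frac{dt}t<\infty.
\end{equation}
Any sequence $t_n\to\infty$ has a subsequence along which $\wt\rho(t_n)$ converges, in $\dot H^{-1}$ and in the quadratic Wasserstein distance, to an equilibrium $\sigma$ with
$$W(\sigma)=\ell\quad\hbox{and}\quad \kappa\|\sigma-\sigma_*\|_{\dot H^{-1}}^2\leq3(\ell-\ell_*).$$
Finally, if $\liminf_{t\to\infty}t^{1/3}\|\rho(t)\|_{L^{3/2}}<\infty,$ then $\ell=\ell_*$ and $\wt\rho(t)\to\sigma_*$ in both senses.
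\end{theorem}

\begin{remark}
The mean of $|x|/(3t)$ is of order $t^{-2/3},$ so \eqref{eq:hubble} says that $x/(3t)$ is the leading term of the velocity. There are singular equilibria, such as the uniform measure on a sphere of suitable radius. We do not know whether they can occur as limits, which is why the last assertion, and only that one, needs an extra hypothesis.
\end{remark}

Let us explain how the proof works. The virial identity controls $K$ and $W,$ and suggests a Lyapunov functional adapted to the scale $t^{1/3},$ in the spirit of \cite{DR}. The fluid produces two error terms. The first is $U.$ We handle it with the observation, used by Danchin in \cite{D1,D2}, that the mass and the dissipation bound $F$ in $L^2(\R_+;L^1),$ hence control the low frequencies of $u.$ The second is
$$N:=\int\rho\,x\cdot u\,dx,\qquad |N|\leq\bigl\||x|\rho\bigr\|_{\dot H^{-1}}\|\nabla u\|_{L^2}.$$
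The energy only bounds $\|\rho\|_{\dot H^{-1}}.$ It does not rule out light, dense clusters that travel far away at high speed while meeting almost no resistance. We have to show that such clusters are blown apart.

To do so, we test the momentum equation of the particles with the Brenier map $T$ from $\rho(t)/M$ to a fixed measure with polynomial tails. This bounds $\cG(\rho,T)$ on average in time. We then prove that
\begin{equation}\label{eq:key0}
\bigl\||x|\rho\bigr\|_{\dot H^{-1}}^2\leq C_M\,R^{15/7}\,\cG(\rho,T)^{4/7}.
\end{equation}
This inequality is the heart of the paper. The tails of the target measure are what supplies the weight $|x|.$

Optimal transport multipliers have been used before. They underlie Serre's compensated integrability, which he applied to the Vlasov-Poisson system in \cite{Serre}; recent developments for repulsive interactions include \cite{AT,Wang}. Second time derivatives of the Wasserstein distance along damped Euler flows are exploited in \cite{CCT}. We borrow the principle behind these works, but none of their estimates is needed.
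\medbreak
Section \ref{s:apriori} contains the proof of \eqref{eq:key0} and of the decay estimates. In Section \ref{s:weak} we complete the proof of Theorem \ref{thm:decay} by establishing \eqref{eq:energy} and constructing Leray solutions. Theorem \ref{thm:profile} is proved in Section \ref{s:profile}. Throughout, $\jb x:=(1+|x|^2)^{1/2},$ and densities are identified with the measures they define.

\section{A priori estimates for the decay of the energy}\label{s:apriori}

We fix a Leray solution and take \eqref{eq:energy} for granted. Its proof, in Subsection \ref{ss:energy}, relies only on \eqref{eq:integrable} and \eqref{eq:ode} below. Unless otherwise stated, constants depend only on $\kappa,$ $M,$ $\cE(0)$ and $R(0).$

\subsubsection*{Step 1: Trajectories and virial identities}
By the usual interpolation of velocity moments, $\int\jb v^kf\,dv$ belongs to $L^\infty_{loc}(\R_+;L^1\cap L^{5/(3+k)})$ for $0\leq k\leq2.$ Hence $\bar E:=|\cdot|^{-2}\star\rho$ is in $L^\infty_{loc}(\R_+;L^{15/4}).$ The H\"older and Sobolev inequalities then give
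\begin{equation}\label{eq:integrable}
\int\rho\bar E^{3/2}dx+\iint\jb v^{2/3}\bar Ef\,dx\,dv\in L^\infty_{loc}(\R_+),\qquad \int\rho|u|^2dx\in L^1_{loc}(\R_+),
\end{equation}
as well as $F\in L^2_{loc}(\R_+;L^{6/5}).$

We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that if finite measures $m_t\geq0$ of constant mass solve $\d_tm+\div(bm)=0$ on $(0,\tau),$ with $\int_0^\tau\!\int|b|^p\,dm_t\,dt<\infty$ for some $p>1,$ then they have a narrowly continuous representative, which is the family of time marginals of a measure carried by absolutely continuous integral curves of $b.$

By \eqref{eq:integrable}, the field $(v,u-v+E)$ satisfies this integrability condition with $p=3/2,$ which also gives conservation of mass by a cutoff argument. So, on any bounded time interval, there is a measure $\eta$ of mass $M$ on curves $(X,V)$ such that $(X_t,V_t)$ has law $f(t)$ and
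\begin{equation}\label{eq:ode}
\dot X_t=V_t,\qquad \dot V_t=A_t:=u(t,X_t)-V_t+E(t,X_t),\qquad A\in L^{3/2}(dt\otimes d\eta).
\end{equation}
Together with \eqref{eq:energy}, this gives $R(t)\leq R(0)+t\sqrt{2\cE(0)}.$ Furthermore, if $b=b(t,x)$ is $\cC^1,$ bounded and has bounded derivatives, then symmetrizing the Coulomb term yields
\begin{equation}\label{eq:momentum}
\frac d{dt}\iint v\cdot b\,f=\iint v\cdot(b_t+v\cdot\nabla b)f+\iint(u-v)\cdot b\,f+\frac\kappa{8\pi}\cG(\rho,b).
\end{equation}
Set $J:=\iint x\cdot v\,f$ and $B:=\iint x\cdot(v-u)f.$ Take $b=x/\jb{x/n}$ and let $n\to\infty,$ by dominated convergence. This gives the second of the two identities
\begin{equation}\label{eq:virial}
\tfrac12(R^2)'=J=B+N,\qquad J'=2K+W-B,
\end{equation}
and the first one follows from \eqref{eq:ode}.

\subsubsection*{Step 2: A lower bound on a cube}
This step and the next one do not involve time. A \emph{cylinder of radius $r$} is the set of points within distance $r$ of a straight line. Note that the integrand of $\cG(\nu,T)$ is nonnegative when $T$ is the gradient of a convex function.

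\begin{lemma}\label{l:cube}
Let $\nu\geq0$ be a function of integral $m$ carried by a cube $Q$ of side $r.$ Let $T=\nabla\varphi,$ where $\varphi$ is convex and differentiable $\nu$-almost everywhere. Assume that for some $\Lambda>0,$
\begin{equation}\label{eq:cyl}
\nu(\{T\in\Gamma\})\leq(s/\Lambda)^2\quad\hbox{for all }s>0\hbox{ and all cylinders $\Gamma$ of radius $s.$}
\end{equation}
Then $\cG(\nu,T)\geq c\Lambda m^{5/2}r^{-2},$ where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
For a cube $Q'\subset Q$ of side $r',$ put $h(Q'):=\nu(Q')^{5/2}(r')^{-2}$ and $\cG(Q'):=\cG(\mathbf 1_{Q'}\nu,T).$ Split $Q$ into $n^3$ equal cubes $Q_i.$ We claim that for a suitable absolute integer $n,$
\begin{equation}\label{eq:induction}
h(Q)\leq C\Lambda^{-1}\cG(Q)+\frac12\sum_ih(Q_i).
\end{equation}

Suppose first that some cylinder of radius $r/n$ has $\nu$-measure larger than $m/2.$ It meets at most $C_0n$ of the cubes $Q_i,$ with $C_0$ absolute. By H\"older's inequality,
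$$\sum_ih(Q_i)\geq(C_0n)^{-3/2}(m/2)^{5/2}(n/r)^2=c_0\sqrt n\,h(Q).$$
We fix $n$ so that $c_0\sqrt n\geq2,$ and \eqref{eq:induction} follows.

Suppose now that there is no such cylinder and that $m>0.$ Let $x,x',y_0,y_1,y_2$ be independent random points with law $\nu/m,$ and set
$$p:=T(x)-T(x'),\qquad e_i:=y_i-y_0,\qquad s:=\Lambda\sqrt{m/2}.$$
Consider the following three events:
\begin{itemize}
\item $|e_1|\geq r/n$;
\item $y_2$ is at distance at least $r/n$ from the line through $y_0$ and $y_1$;
\item $T(x)$ is at distance at least $s$ from the line through $T(x')$ directed by $e_1\times e_2.$
\end{itemize}
Each has conditional probability at least $1/2$ given the preceding ones, the last because of \eqref{eq:cyl}. When all three occur, we have
$$s(r/n)^2\leq|p\times(e_1\times e_2)|=|(p\cdot e_2)e_1-(p\cdot e_1)e_2|\leq2r\bigl(|p\cdot e_1|+|p\cdot e_2|\bigr).$$
Hence $\mathbb E|p\cdot e_1|\geq sr/(32n^2).$

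To bound this expectation from above, put $\beta(x,y):=\varphi(y)-\varphi(x)-T(x)\cdot(y-x)\geq0.$ We have
$$p\cdot e_1=\beta(x',y_1)-\beta(x,y_1)+\beta(x,y_0)-\beta(x',y_0),\qquad \beta(x,x')+\beta(x',x)=(x-x')\cdot p.$$
Therefore
$$\mathbb E|p\cdot e_1|\leq4\,\mathbb E\beta(x,x')=2\,\mathbb E[(x-x')\cdot p]\leq16r^3m^{-2}\cG(Q).$$
Comparing the two bounds gives $h(Q)\leq C\Lambda^{-1}\cG(Q),$ which proves \eqref{eq:induction}.

Condition \eqref{eq:cyl} is inherited by smaller measures, so \eqref{eq:induction} can be iterated. In each generation, the sum of the $\cG(Q')$ is at most $\cG(Q).$ Thus
$$h(Q)\leq2C\Lambda^{-1}\cG(Q)+2^{-k}\sum_{Q'\text{ of generation }k}h(Q').$$
If $\nu$ is bounded, the last sum is at most $\|\nu\|_{L^\infty}^{3/2}r^{5/2}m,$ and we let $k\to\infty.$ In general, we apply the result to $\min(\nu,L)$ and let $L\to\infty.$
\end{proof}

\subsubsection*{Step 3: The weighted Coulomb energy}
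Let $\mu$ be the probability measure proportional to $\jb y^{-7}dy.$ It has a finite third moment. Let $\rho\geq0$ be a function of mass $M$ and finite second moment $R^2.$ By Brenier's theorem \cite{Br}, a unique coupling of $\rho$ and $M\mu$ maximizes the integral of $x\cdot y,$ and it is carried by the graph of the gradient $T_\rho$ of a convex function. We set
$$G(\rho):=\cG(\rho,T_\rho)\in[0,\infty].$$

\begin{proposition}\label{p:key}
With constants depending only on $M,$ we have for all $\delta>0,$
\begin{align}
\iint\frac{|x|\,|y|}{|x-y|}\rho(x)\rho(y)\,dx\,dy&\leq CR^{15/7}G(\rho)^{4/7},\label{eq:key}\\
\iint_{|x-y|\leq\delta}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy&\leq C\delta^{1/3}G(\rho)^{2/3}.\label{eq:diag}
\end{align}
\end{proposition}

\begin{proof}
Replacing $\rho$ by $L^3\rho(L\,\cdot)$ replaces $T_\rho$ by $T_\rho(L\,\cdot)$ and multiplies $G$ by $L^2.$ Both inequalities are invariant under this change, so we may assume that $M=R=1.$ Write $T=T_\rho$ and $G=G(\rho).$

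We first show that $T$ sends distant points far away:
\begin{equation}\label{eq:far}
\jb{T(x)}^2\geq c\jb x\quad\hbox{for $\rho$-almost every }x.
\end{equation}
For $x\neq0,$ consider the cone
$$\cK:=\bigl\{y:\ 2(y-T(x))\cdot x>|y-T(x)|\,|x|\bigr\}.$$
If $T(x')\in\cK,$ then by monotonicity
$$x'\cdot(T(x')-T(x))\geq x\cdot(T(x')-T(x))>\tfrac12|x|\,|T(x')-T(x)|.$$
So $|x'|>|x|/2,$ and Chebyshev's inequality gives $\mu(\cK)\leq4|x|^{-2}.$ On the other hand, the part of $\cK$ within distance $\jb{T(x)}$ of its vertex has $\mu$-measure at least $c\jb{T(x)}^{-4}.$ This proves \eqref{eq:far}.

For a cube $Q,$ let $m_Q:=\rho(Q)$ and $\omega_Q:=\inf_Q\jb x.$ If $\Gamma$ is a cylinder of radius $s$ and $L>0,$ then
$$\mu(\Gamma\cap\{\jb y\geq L\})\leq Cs^2\int_\R\max(L,|z|)^{-7}dz=Cs^2L^{-6}.$$
In view of \eqref{eq:far}, the function $\mathbf 1_Q\rho$ thus satisfies \eqref{eq:cyl} with $\Lambda=c\,\omega_Q^{3/2}.$ Summing the conclusion of Lemma \ref{l:cube} over any grid of cubes of side $r,$ we get
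\begin{equation}\label{eq:grid}
\sum_Q\omega_Q^{3/2}m_Q^{5/2}\leq Cr^2G.
\end{equation}
In particular $G\geq c,$ because $[-2,2]^3$ has mass at least $3/4.$

The region $|x-y|>1$ contributes at most $1\leq CG^{4/7}$ to the integral in \eqref{eq:key}. If $r/2<|x-y|\leq r\leq1,$ then $x$ and $y$ lie in equal or adjacent cubes of side $r.$ So this region contributes at most $Cr^{-1}\sum_Q\omega_Q^2m_Q^2.$ Since $\sum_Q\omega_Q^2m_Q\leq2,$ H\"older's inequality and \eqref{eq:grid} give
$$\frac1r\sum_Q\omega_Q^2m_Q^2\leq\frac1r\Bigl(\sum_Q\omega_Q^{3/2}m_Q^{5/2}\Bigr)^{4/7}\Bigl(\sum_Q(\omega_Q^2m_Q)^{4/3}\Bigr)^{3/7}\leq Cr^{1/7}G^{4/7}.$$
Summing over $r=2^{-k},$ $k\geq0,$ proves \eqref{eq:key}. In the same way, for any $r>0,$
$$\frac1r\sum_Qm_Q^2\leq\frac1r\Bigl(\sum_Qm_Q^{5/2}\Bigr)^{2/3}\leq Cr^{1/3}G^{2/3},$$
and summing over $r=2^{-k}\delta$ proves \eqref{eq:diag}.
\end{proof}

\subsubsection*{Step 4: A Morawetz estimate}
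We return to our solution, and claim that\footnote{The integrand is lower semicontinuous in $t,$ hence measurable. Indeed, the optimal coupling $\pi_t$ is narrowly continuous in $t,$ by uniqueness and by stability of optimality \cite[Theorem 5.20]{Vi}. Moreover, $G(\rho(t))$ is the integral against $\pi_t\otimes\pi_t$ of the lower semicontinuous function $\mathbf 1_{x\neq x'}|x-x'|^{-3}((x-x')\cdot(y-y'))_+.$}
\begin{equation}\label{eq:morawetz}
\int_\tau^{2\tau}G(\rho(t))\,dt\leq C\biggl(1+\int_\tau^{2\tau}\sqrt D\,dt\biggr)\leq C\sqrt\tau\quad\hbox{for all }\ \tau\geq1.
\end{equation}
The second inequality comes from \eqref{eq:energy}. For the first, take $\eta$ on the interval $[0,3\tau]$ and set
$$Y_t:=T_{\rho(t)}(X_t),\qquad \cC(t):=\int X_t\cdot Y_t\,d\eta.$$
The law of $Y_t$ is $M\mu,$ so $\|Y_t\|_{L^3(\eta)}\leq C.$ As $(X_s,Y_t)$ is a coupling of $\rho(s)$ and $M\mu,$ optimality gives
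\begin{equation}\label{eq:optimal}
\cC(s)\geq\int X_s\cdot Y_t\,d\eta\quad\hbox{for all }s,t,\hbox{ with equality if }s=t.
\end{equation}
Since $\|X_t-X_s\|_{L^2(\eta)}\leq|t-s|\sqrt{2\cE(0)},$ the function $\cC$ is Lipschitz, with a constant independent of $\tau.$

Write $\delta_h^2g(t):=h^{-2}(g(t+h)-2g(t)+g(t-h)).$ Then \eqref{eq:optimal} also gives
$$\delta_h^2\cC(t)\geq\int\delta_h^2X_t\cdot Y_t\,d\eta.$$
By \eqref{eq:integrable}, the function $\rho\bar E\,|T_\rho|$ is integrable. We may thus symmetrize and use \eqref{eq:ode} to obtain, for almost every $t,$
\begin{align*}
\frac\kappa{8\pi}G(\rho(t))=\int E(t,X_t)\cdot Y_t\,d\eta&=\int A_t\cdot Y_t\,d\eta+\int(V_t-u(t,X_t))\cdot Y_t\,d\eta\\
&\leq\delta_h^2\cC(t)+C\|A_t-\delta_h^2X_t\|_{L^{3/2}(\eta)}+C\sqrt{D_1(t)}.
\end{align*}
The integral of $\delta_h^2\cC$ over $[\tau,2\tau]$ is at most twice the Lipschitz constant of $\cC.$ Furthermore,
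$$\delta_h^2X_t=\int_{-1}^1(1-|s|)A_{t+hs}\,ds\longrightarrow A_t\quad\hbox{in }\ L^1(\tau,2\tau;L^{3/2}(\eta))\ \hbox{ as }h\to0.$$
This proves \eqref{eq:morawetz}.

Now put $\theta^2:=R^{1/7}G(\rho)^{4/7}.$ Inequality \eqref{eq:key} implies that
\begin{equation}\label{eq:N}
|N|\leq\int\rho|x|\,|u|\,dx\leq\bigl\||x|\rho\bigr\|_{\dot H^{-1}}\bigl\|\nabla|u|\bigr\|_{L^2}\leq C\theta R\sqrt{D_2}.
\end{equation}
We have $R(t)\leq Ct$ for $t\geq1.$ So \eqref{eq:morawetz} and Jensen's inequality give
$$\int_\tau^{2\tau}\theta^2\,\frac{dt}t\leq C\tau^{1/7}(\tau^{-1/2})^{4/7}=C\tau^{-1/7},$$
and summing over dyadic values of $\tau,$
\begin{equation}\label{eq:theta}
\int_1^\infty\theta^2\,\frac{dt}t\leq C.
\end{equation}

\subsubsection*{Step 5: Low frequencies of the fluid velocity}
As in \cite{D1,D2}, we estimate the source terms of the Stokes equation in $L^1$:
$$\|F\|_{L^1}+\|u\cdot\nabla u\|_{L^1}\leq\sqrt{MD_1}+\sqrt{2UD_2}\leq C\sqrt D.$$
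Test the fluid equation on $[0,t]$ with $e^{(2t-s)\Delta}\psi,$ where $\psi$ is divergence free and $\|\psi\|_{L^2}=1.$ Since $\|e^{s\Delta}\psi\|_{L^\infty}\leq Cs^{-3/4}$ and $\int_0^\infty D\,dt\leq\cE(0),$ we find
$$\|e^{t\Delta}u(t)\|_{L^2}\leq\|e^{2t\Delta}u_0\|_{L^2}+C\int_0^t(2t-s)^{-3/4}\sqrt{D(s)}\,ds\leq\|e^{t\Delta}u_0\|_{L^2}+Ct^{-1/4}.$$
By Plancherel's theorem, $\|u\|_{L^2}^2\leq\|e^{t\Delta}u\|_{L^2}^2+2t\|\nabla u\|_{L^2}^2.$ This splitting of frequencies, which goes back to Schonbek \cite{Sch} and Wiegner \cite{Wie}, yields
\begin{equation}\label{eq:U}
U(t)\leq tD_2(t)+\|e^{t\Delta}u_0\|_{L^2}^2+Ct^{-1/2}.
\end{equation}

\subsubsection*{Step 6: Time decay}
For $t\geq1,$ set
$$\lambda:=\frac1{3t},\qquad H:=\cE+\frac\lambda2R^2-\lambda J,\qquad \wt D:=\iint|v-u-\lambda x|^2f\,dx\,dv.$$
We have $\sqrt\lambda\,|J|\leq K+\lambda R^2/2$ and $\lambda\leq1/3.$ Hence $H$ is comparable to $\cE+\lambda R^2,$ with absolute constants.

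By \eqref{eq:energy}, we have $\cE'+D\leq0$ in the sense of distributions. Using \eqref{eq:virial} and the relations $D_1=\wt D+2\lambda B-\lambda^2R^2$ and $\lambda'=-3\lambda^2,$ we compute
\begin{align*}
H'&\leq-D_2-\wt D-2\lambda B+\lambda^2R^2+\lambda(B+N)-\lambda(2K+W-B)-\tfrac32\lambda^2R^2+3\lambda^2J\\
&=-D_2-\wt D+\lambda N-\lambda(2K+W)-\tfrac12\lambda^2R^2+3\lambda^2J.
\end{align*}
Adding $\lambda H$ cancels the terms in $W$ and $R^2,$ and leaves
$$H'+\lambda H+\wt D+D_2+\lambda K\leq\lambda N+\lambda U+2\lambda^2J.$$
According to \eqref{eq:N} and \eqref{eq:U}, the terms on the right satisfy
\begin{gather*}
\lambda N\leq\tfrac13D_2+Ct^{-1}\theta^2H,\qquad 2\lambda^2J\leq Ct^{-3/2}H,\\
\lambda U\leq\tfrac13D_2+t^{-1}\|e^{t\Delta}u_0\|_{L^2}^2+Ct^{-3/2}.
\end{gather*}
Therefore, with $\alpha:=C(t^{-1}\theta^2+t^{-3/2}),$
\begin{equation}\label{eq:lyapunov}
(t^{1/3}H)'+t^{1/3}\bigl(\wt D+\tfrac13D_2+\lambda K\bigr)\leq\alpha\,t^{1/3}H+t^{-2/3}\|e^{t\Delta}u_0\|_{L^2}^2+Ct^{-7/6}.
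\end{equation}
Thanks to \eqref{eq:theta}, we have $\|\alpha\|_{L^1(1,\infty)}\leq C.$ As $H\leq C$ on $[1,2],$ Gronwall's lemma gives \eqref{eq:decay} for almost every $t.$ It extends to all $t$ because $R$ is continuous and $\cE(t)\leq\cE(s)$ for almost every $s<t.$

Since $\|e^{s\Delta}u_0\|_{L^2}\to0,$ we deduce that $\cE(t)\to0.$ Moreover,
$$\int_0^\infty\|e^{s\Delta}u_0\|_{L^2}^2\,s^{-2/3}ds=c\|u_0\|_{\dot H^{-1/3}}^2,$$
which gives the upper bounds in \eqref{eq:sharp}. The lower bounds follow from them and from the inequality $W\geq c\kappa M^{5/2}/R,$ a consequence of Jensen's inequality.

\section{The proof of Theorem \ref{thm:decay}}\label{s:weak}

It remains to prove \eqref{eq:energy} and the existence of Leray solutions. In this section we work on a bounded interval $[0,\tau],$ and constants may depend on $\tau$ and on the norms of the solution.

\subsection{The energy inequality}\label{ss:energy}
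The bounds \eqref{eq:integrable} do not ensure that the work of the electric field is integrable, so an argument is needed. For two points $(x,v)$ and $(x',v')$ of the phase space, write
$$z:=x-x',\qquad w:=v-v',\qquad S:=\jb v+\jb{v'},\qquad f':=f(t,x',v').$$
We claim that
\begin{equation}\label{eq:work}
\int_0^\tau\!\!\int_{\R^{12}}\frac S{|z|^2}\,ff'\,dx\,dv\,dx'\,dv'\,dt<\infty.
\end{equation}
By symmetry we may restrict the integral to $|v'|\leq|v|,$ where $S\leq2\jb v.$ We split this set into three regions, following the idea of Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc}.

In the region $|z|\leq S^{-2},$ the boundedness of $f$ gives
$$\iint|z|^{-2}f'\,dx'\,dv'\leq C\jb v^3\jb v^{-2}=C\jb v.$$
In the region $\min(|v'|,|w|)\leq\jb v^{3/4},$ the integral of $f'$ in $v'$ is at most $\min(\rho(x'),C\jb v^{9/4}).$ Cutting at $|z|=\delta:=\jb v^{-5/4},$ we get
$$\iint|z|^{-2}f'\,dx'\,dv'\leq C\jb v^{9/4}\delta+C\|\rho\|_{L^{5/3}}\delta^{-4/5}\leq C\jb v.$$
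So these two regions contribute at most $C\int_0^\tau\!\iint\jb v^2f$ to \eqref{eq:work}.

For the remaining region, we use the $\cC^1$ multiplier
$$\Psi:=\Theta\,\frac{z\cdot w}{S^{-2}+|z|},\qquad \Theta:=\frac{\jb v^{3/2}\jb{v'}^{3/2}}S.$$
Direct differentiation shows that on the whole of $\R^{12},$
\begin{gather*}
|\Psi|+\jb v|\nabla_v\Psi|+\jb{v'}|\nabla_{v'}\Psi|\leq C\jb v^{3/2}\jb{v'}^{3/2},\\
w\cdot\nabla_z\Psi\geq\frac{\Theta S^{-2}|w|^2}{(S^{-2}+|z|)^2}\geq0.
\end{gather*}
In the remaining region we have $|z|>S^{-2}$ and $|v'|,|w|\geq cS^{3/4},$ whence
$$w\cdot\nabla_z\Psi\geq cS^{9/8}|z|^{-2}.$$
Differentiate $\Psi$ along pairs of trajectories \eqref{eq:ode}, and integrate against $dt\otimes d\eta\otimes d\eta.$ Since the moments of order two are bounded, we obtain
$$\int_0^\tau\!\!\int_{\R^{12}}w\cdot\nabla_z\Psi\,ff'\leq C+C\int_0^\tau\!\!\iint\jb v^{1/2}\bigl(|u-v|+|E|\bigr)f.$$
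The right-hand side is finite by \eqref{eq:integrable}, so \eqref{eq:work} is proved.

It follows that $V\cdot A$ is integrable for $dt\otimes d\eta.$ Hence $K$ is absolutely continuous, with $K'=\iint v\cdot(u-v+E)f.$ Next, differentiate $(|z|^2+\eps)^{-1/2}$ along pairs of trajectories and let $\eps\to0,$ using \eqref{eq:work} for domination. This gives $W'=-\iint v\cdot E\,f.$ Consequently,
$$(K+W)'+\int F\cdot u\,dx=-D_1,$$
and adding \eqref{eq:leray} yields \eqref{eq:energy}.

\subsection{The existence scheme}
We follow the classical method of regularization and compactness (compare \cite{AKS,BDGM,CJ}), paying attention to \eqref{eq:leray}.

\subsubsection*{Step 1: Approximate solutions}
Let $(\chi_n)$ be a sequence of even, nonnegative, compactly supported mollifiers. Choose $0\leq f_0^n\in\cC_c^\infty,$ bounded in $L^\infty$ and converging to $f_0$ in $L^1((1+|x|^2+|v|^2)\,dx\,dv).$ With data $(f_0^n,\chi_n\star u_0)$ and with $\bar u^n:=\chi_n\star u^n,$ solve
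$$\left\{\begin{aligned}
&f^n_t+v\cdot\nabla_xf^n+\div_v\bigl((\bar u^n-v+\chi_n\star\chi_n\star E^n)f^n\bigr)=0,\\
&u^n_t+\bar u^n\cdot\nabla u^n-\Delta u^n+\nabla P^n=F^n:=\chi_n\star(j^n-\rho^n\bar u^n),\qquad\div u^n=0.
\end{aligned}\right.$$
Here $j^n:=\int vf^n\,dv,$ and $E^n$ is the field generated by $\rho^n.$

All the coupling terms are smoothing. The method of characteristics and Duhamel's formula thus give a local smooth solution, by contraction. It satisfies the energy balance, with $W(\chi_n\star\rho^n)$ in place of $W$ and $\bar u^n$ in place of $u$ in $D_1.$ For fixed $n,$ this bounds $\bar u^n,$ the mollified field and all their space derivatives, so the solution is global.

\subsubsection*{Step 2: Compactness}
On $[0,\tau],$ the energy and the moment of inertia are bounded uniformly in $n,$ and $\|f^n(t)\|_{L^\infty}\leq e^{3t}\|f_0^n\|_{L^\infty}.$ Hence $\rho^n,$ $j^n$ and $F^n$ are bounded in $L^\infty(L^{5/3}),$ $L^\infty(L^{5/4})$ and $L^2(L^{6/5}),$ respectively. Interpolating with the $L^1$ bounds provided by the moment of inertia, we also get
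\begin{equation}\label{eq:tails}
\sup_{n,\ t\leq\tau}\bigl(\|\rho^n\|_{L^{3/2}(|x|>L)}+\|j^n\|_{L^{6/5}(|x|>L)}\bigr)\longrightarrow0\quad\hbox{as }\ L\to\infty.
\end{equation}
Furthermore, $u^n_t$ is bounded in $L^{4/3}(H^{-1}),$ $\nabla E^n$ in $L^\infty(L^{5/3})$ and $E^n_t$ in $L^\infty(L^{5/4}).$ By the Aubin-Lions lemma and a diagonal extraction:
\begin{itemize}
\item $(f^n,\rho^n,j^n)$ converges weakly $*$ to $(f,\rho,j),$ where $\rho$ and $j$ are the moments of $f$;
\item $u^n\to u$ in $\cC_w([0,\tau];L^2)$ and in $L^2(0,\tau;L^5_{loc})$;
\item $E^n\to E$ in $L^2(0,\tau;L^2_{loc}).$
\end{itemize}
This is enough to pass to the limit in the equations.

\subsubsection*{Step 3: The inequality \eqref{eq:leray}}
By these convergences and \eqref{eq:tails}, for all $s\leq t,$
$$\int_s^t\!\!\int F^n\cdot u^n=\int_s^t\!\!\int\bigl(j^n\cdot\bar u^n-\rho^n|\bar u^n|^2\bigr)\longrightarrow\int_s^t\!\!\int F\cdot u.$$
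The pressure $P^n$ is bounded in $L^{3/2}_{t,x}+L^2_{t,x},$ and $u^n$ in $L^3_{t,x}\cap L^2_{t,x}.$ Test the fluid equation with $\zeta(x/L)u^n,$ where $\zeta\geq0$ is smooth, vanishes for $|x|\leq1$ and equals $1$ for $|x|\geq2.$ For $L\geq1$ and $t\leq\tau,$ we obtain
$$\|u^n(t)\|_{L^2(|x|>2L)}^2\leq C\|\chi_n\star u_0\|_{L^2(|x|>L)}^2+CL^{-1}+C\|F^n\|_{L^2(0,\tau;L^{6/5}(|x|>L))}.$$
By \eqref{eq:tails}, the right-hand side tends to $0$ as $L\to\infty,$ uniformly in $n.$ So, along a subsequence, $u^n(s)\to u(s)$ in $L^2(\R^3)$ for $s=0$ and for almost every $s.$ For such $s,$ Inequality \eqref{eq:leray} follows from the energy identity for $u^n$ by lower semicontinuity. This completes the proof of Theorem \ref{thm:decay}.\qed

\section{The self-similar regime}\label{s:profile}

We now prove Theorem \ref{thm:profile}, with the notation of Section \ref{s:apriori}. Constants may depend on $\|u_0\|_{\dot H^{-1/3}}.$ The right-hand side of \eqref{eq:lyapunov} is integrable on $(1,\infty).$ Hence $t^{1/3}H$ has a limit as $t\to\infty$ outside a null set of times, which we denote by $3\ell/2.$ Using also \eqref{eq:U}, we get
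\begin{equation}\label{eq:integrals}
\int_1^\infty\Bigl(t^{1/3}(\wt D+D_2)+t^{-2/3}(K+U)\Bigr)dt<\infty.
\end{equation}
Since $\int\rho|u|\,dx\leq C\sqrt{WD_2},$ we have
$$\iint|v-\lambda x|f\leq C(\wt D+D_2)^{1/2},$$
and \eqref{eq:hubble} follows. Below we write $\Av_\tau g:=(\log2)^{-1}\int_\tau^{2\tau}g(t)\,dt/t.$

\subsubsection*{Step 1: The moment of inertia}
Let $q:=t^{-2/3}R^2.$ By \eqref{eq:virial}, we have $q'=2t^{-2/3}(B-\lambda R^2+N).$ As $|B-\lambda R^2|\leq R\wt D^{1/2},$ Inequalities \eqref{eq:sharp}, \eqref{eq:N}, \eqref{eq:theta} and \eqref{eq:integrals} show that
\begin{equation}\label{eq:slow}
\int_\tau^{2\tau}\Bigl(|q'|+t^{-2/3}|B-\lambda R^2|\Bigr)dt\leq C\biggl(\int_\tau^{2\tau}t^{1/3}(\wt D+D_2)\,dt\biggr)^{1/2}\longrightarrow0.
\end{equation}
Multiply the identity $J'=2K+W-B$ by $t^{-2/3}$ and integrate over $[\tau,2\tau].$ Since $|J|\leq Ct^{1/6},$ we deduce from \eqref{eq:integrals} and \eqref{eq:slow} that
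$$\Av_\tau(t^{1/3}W)=\tfrac13q(\tau)+o(1),\qquad \Av_\tau\bigl(t^{1/3}(K+U)\bigr)=o(1).$$
On the other hand, $t^{1/3}H=t^{1/3}\cE+q/6+O(t^{-1/2}).$ Averaging gives $3\ell/2=q(\tau)/2+o(1).$ Thus $q\to3\ell,$ and $t^{1/3}\cE\to\ell$ outside a null set. In view of \eqref{eq:energy}, we conclude that
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}t^{1/3}\cE(t)\leq\ell\qquad\hbox{and}\qquad\Av_\tau(t^{1/3}W)\to\ell.
\end{equation}

\subsubsection*{Step 2: Compactness of the rescaled density}
The function $\wt\rho(t)$ is the law of $t^{-1/3}X_t.$ Its second moment is $q(t),$ and
$$W(\wt\rho(t))=t^{1/3}W(t),\qquad G(\wt\rho(t))=t^{2/3}G(\rho(t)).$$
Given $t_n\to\infty,$ extract a subsequence such that $\wt\rho(t_n)$ converges narrowly to a measure $\sigma$ of mass $M.$ By lower semicontinuity, $W(\sigma)\leq\ell.$ The time derivative of $t^{-1/3}X_t$ is $t^{-1/3}(V_t-\lambda X_t).$ So \eqref{eq:hubble} implies that $\wt\rho(s_n)\to\sigma$ narrowly for every choice of $s_n\in[t_n,2t_n].$

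By \eqref{eq:energy} and \eqref{eq:sharp}, we have $\int_\tau^{2\tau}\sqrt D\,dt\leq C\tau^{1/3}.$ Hence \eqref{eq:morawetz} gives $\Av_\tau G(\wt\rho)\leq C,$ and \eqref{eq:diag} gives
$$\Av_\tau\iint_{|y-y'|\leq\delta}\frac{\wt\rho(y)\wt\rho(y')}{|y-y'|}\,dy\,dy'\leq C\delta^{1/3}.$$
Let $k(y,y')$ be continuous off the diagonal and bounded by $C/|y-y'|.$ Cutting it off near the diagonal, we deduce that
\begin{equation}\label{eq:kernel}
\Av_{t_n}\iint k\,\wt\rho(y)\wt\rho(y')\,dy\,dy'\longrightarrow\iint k\,d\sigma\,d\sigma.
\end{equation}
For the Coulomb kernel, this and \eqref{eq:limsup} give $W(\sigma)=\ell.$ Therefore
$$\ell\leq\liminf_{n\to\infty}W(\wt\rho(t_n))\leq\limsup_{n\to\infty}t_n^{1/3}\cE(t_n)\leq\ell.$$
As the sequence $(t_n)$ was arbitrary, \eqref{eq:limits} follows. Moreover, $\wt\rho(t_n)\to\sigma$ in $\dot H^{-1},$ since the convergence is weak and the norms converge.

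\subsubsection*{Step 3: The limit is an equilibrium}
Let $\zeta\in\cC_c^\infty(\R^3;\R^3)$ and apply \eqref{eq:momentum} to $b(t,x)=\zeta(t^{-1/3}x).$ Writing $u-v=-\lambda x-(v-u-\lambda x),$ we get
$$\frac d{dt}\iint v\cdot b\,f=t^{-2/3}\Bigl(\frac\kappa{8\pi}\cG(\wt\rho,\zeta)-\frac13\int y\cdot\zeta\,\wt\rho\,dy\Bigr)+O\bigl(\wt D^{1/2}+t^{-1/3}K+t^{-1}\bigr).$$
Multiply by $t^{-1/3}$ and integrate over $[t_n,2t_n].$ The left-hand side gives $O(t_n^{-1/3}),$ and the contribution of the remainder tends to $0$ by \eqref{eq:integrals}. So \eqref{eq:kernel} yields \eqref{eq:crit}.

Letting $\zeta$ tend to the identity with bounded Lipschitz constant, we find
$$\int|y|^2d\sigma=3W(\sigma)=3\ell=\lim_{n\to\infty}q(t_n).$$
The second moments converge, hence $\wt\rho(t_n)\to\sigma$ in the quadratic Wasserstein distance.

Set $\cF(\sigma):=W(\sigma)+\frac16\int|y|^2d\sigma.$ Then $\cF(\sigma)=3\ell/2$ and $\cF(\sigma_*)=3\ell_*/2.$ The function
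$$h_*:=\frac\kappa{4\pi|\cdot|}\star\sigma_*+\frac{|y|^2}6$$
is constant on $B(0,a)$ and larger outside. Therefore
\begin{equation}\label{eq:gap}
\tfrac32(\ell-\ell_*)=W(\sigma-\sigma_*)+\int h_*\,d(\sigma-\sigma_*)\geq\frac\kappa2\|\sigma-\sigma_*\|_{\dot H^{-1}}^2.
\end{equation}

\subsubsection*{Step 4: Identification of the ball}
We have $\|\wt\rho(t)\|_{L^{3/2}}=t^{1/3}\|\rho(t)\|_{L^{3/2}}.$ Under the last hypothesis of the theorem, at least one limit $\sigma$ thus belongs to $L^{3/2}.$ Let us check that it equals $\sigma_*$ (for bounded steady states, see also \cite{ST}).

The field $E_\sigma$ generated by $\sigma$ is in $W^{1,3/2}_{loc},$ and $|\cdot|^{-2}\star\sigma\in L^3.$ So \eqref{eq:crit} means that $E_\sigma=y/3$ almost everywhere on $\{\sigma>0\}.$ The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $\kappa\sigma=\div E_\sigma=1$ almost everywhere on $\{\sigma>0\}.$ In particular $\sigma\leq1/\kappa,$ and $E_\sigma$ is bounded and continuous. It equals $y/3$ on the support of $\sigma,$ which is therefore compact.

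The field $y\times E_\sigma$ is continuous, vanishes on that support, is harmonic outside it and tends to $0$ at infinity. By the maximum principle, it is zero. So the potential of $\sigma$ is radial, and so is $\sigma.$ If $a'$ is the largest value of $|y|$ on the support, Newton's theorem gives $\kappa M/(4\pi a'^2)=a'/3,$ that is, $a'=a.$ Since $\sigma\leq1/\kappa$ has mass $M,$ we get $\sigma=\sigma_*.$

It follows that $\ell=\ell_*.$ By \eqref{eq:gap}, every limit of $\wt\rho$ is then equal to $\sigma_*,$ and Theorem \ref{thm:profile} is proved.\qed

\end{document}
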